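\documentclass[a4paper,reqno]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\colonequiv}{\mathrel{\vcentcolon\mspace{-1mu}\equiv}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inl}{inl}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\glue}{glue}
\DeclareMathOperator{\ap}{ap}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\north}{\mathrm{N}}
\newcommand{\south}{\mathrm{S}}
\newcommand{\merid}{\mathrm{m}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Two}{\mathbf{2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Epimorphisms and Acyclic Maps without Flattening]%
{Epimorphisms and Acyclic Maps \\ without the Flattening Lemma}
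\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buchholtz, de Jong and Rijke showed that, in homotopy type theory, the
  epimorphisms, the dependent epimorphisms, the acyclic maps and the maps with
  invertible codiagonal all coincide. We give a one-page proof of their theorem
  directly from induction and recursion principles. It uses neither the
  flattening lemma nor descent, and it does not compute the fibers of the
  codiagonal. The method also shows that epimorphisms are dependent
  epimorphisms without any use of higher inductive types.
\end{abstract}

\maketitle

\section{Introduction}

In homotopy type theory (HoTT)~\cite{HoTTBook}, two functions can be identified
in many ways, and a cancellation law has to take this into account. A map
\(f : A \to B\) is therefore called an \emph{epimorphism} when, for all
\(g,h : B \to X\), restriction along \(f\) is an equivalence
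\[
  (g = h) \longrightarrow (g \circ f = h \circ f).
\]
Although this condition quantifies over all types \(X\), it can be read off from
the fibers of \(f\). Buchholtz, de Jong and Rijke~\cite[Thm.~2.9]{BdJR} proved
that it holds exactly when each fiber is \emph{acyclic}, i.e., has contractible
suspension. Their theorem also gives two further equivalent conditions, one on
dependent functions and one on the codiagonal of \(f\). Here we give a more
elementary proof of the whole theorem, for maps between arbitrary types.

\subsection*{Epimorphisms and parallel paths}

Our starting point is that \(f\) is an epimorphism as soon as every homotopy
\(g \circ f \sim h \circ f\) is the restriction of \emph{some} homotopy
\(g \sim h\). Uniqueness comes for free.

For \(\Two \to \One\), this asks that any two parallel paths be equal, which
fails in every type that is not a set. For a general map \(F \to \One\), it asks
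that every family of paths \(F \to (x = y)\) be constant. Every such family is
an image of the family of meridians of the suspension \(\Sigma F\), and the
meridians form a constant family just when \(\Sigma F\) is contractible.

For an arbitrary map \(f\), with fibers \(F_b\), we run this argument on all
fibers at once, inside the total space \(\sum_{b : B}\Sigma F_b\). This
contracts each \(\Sigma F_b\) within the total space. Since the north poles form
a section, one transport turns the result into a contraction of \(\Sigma F_b\)
itself.

\subsection*{Related work}

Acyclic maps of spaces are studied in~\cite{HH,Raptis}, and those of
\(\infty\)-topoi in~\cite{Hoyois}. The statement in HoTT is due to~\cite{BdJR},
whose proof is formalized in agda-unimath~\cite{agda-unimath} and is the only
earlier type-theoretic proof known to us.

That proof passes through the codiagonal \(\nabla_f : B +_A B \to B\). It first
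describes the epimorphisms by a pushout square~\cite[Lem.~2.3]{BdJR}. Its
central step identifies the fiber of \(\nabla_f\) at \(b\) with
\(\Sigma F_b\)~\cite[Lem.~2.8]{BdJR}. This rests on the invariance of pushouts
under equivalences of spans and on the flattening lemma, the type-theoretic form
of the universality of colimits, to which \cite[Sec.~6.12]{HoTTBook} is devoted.
Dependent epimorphisms are then reached by applying the result again to the maps
\(F_b \to \One\), writing \(A\) as the sum of the fibers, and using that
products of embeddings are embeddings.

The proof below needs none of these results, and does not reprove the flattening
lemma in a special case. Our test type \(\sum_{b : B}\Sigma F_b\) is suggested
by \cite[Lem.~2.8]{BdJR}, but we never compare it with \(B +_A B\) or show that
it is a pushout. The codiagonal plays no part in the equivalence of the other
three conditions.

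Several of the devices we use are well known. The criterion for embeddings in
Lemma~\ref{lem:extension} is among the exercises of~\cite[Sec.~11]{Rijke}, and
the idea of expressing universal properties by the existence of extensions
appears in~\cite{Shulman}. The relation between maps out of a suspension and
families of paths is used in~\cite[Lem.~2.15]{CORS}, and our suspension
induction is an instance of the lemma \texttt{nullhomot\_susp\_from\_paths} of
the HoTT library~\cite{HoTTLib}. Passing to a total space in order to handle
dependent functions is also standard; see~\cite[Prop.~2.8]{CORS}. Our
contribution is the way these combine to bypass flattening.

\subsection{Outline}

\begin{itemize}
\item Section~\ref{sec:extensions} restates the definition of a (dependent)
  epimorphism in terms of extending homotopies. This is the only lemma we need.
\item Section~\ref{sec:acyclic} proves the characterization
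  (Theorem~\ref{thm:main}). A supplement, not used in that proof, compares
  epimorphisms and dependent epimorphisms without higher inductive types
  (Proposition~\ref{prop:no-hits}).
\end{itemize}

\subsection{Foundations and preliminaries}

Our notation follows~\cite{HoTTBook}. We assume function extensionality,
together with suspensions and pushouts, whose computation rules are judgmental
on points and propositional on paths. We do not use univalence, truncations or
any classical principle. All existence statements are untruncated, so selecting
witnesses involves no choice.

Besides path induction, the groupoid laws and the functoriality of \(\ap\), we
use three basic facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:equiv} A map is an equivalence if and only if it has a section
  and a retraction~\cite[Sec.~2.4]{HoTTBook}. If \(e\) is an equivalence, then
  so is each \(\ap_e : (x = y) \to (e(x) = e(y))\)~\cite[Thm.~2.11.1]{HoTTBook}.
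\item\label{fact:contr} The identity types of a contractible type are
  contractible~\cite[Lem.~3.11.3 and~3.11.10]{HoTTBook}.
\item\label{fact:transport} For maps \(k,l : Y \to Z\), transport along a path
  \(p\) in the family \(y \mapsto (k(y) = l(y))\) sends \(q\) to
  \(\ap_k(p)^{-1} \cdot q \cdot \ap_l(p)\)~\cite[Thm.~2.11.3]{HoTTBook}.
\end{enumerate}

\section{Epimorphisms and extensions of homotopies}\label{sec:extensions}

We fix a map \(f : A \to B\) for the rest of the paper. Recall that a map \(e\)
is an \emph{embedding} if all the maps \(\ap_e : (x = y) \to (e(x) = e(y))\) are
equivalences.

\begin{definition}[(Dependent) epimorphism]
  We call \(f\) a \emph{dependent epimorphism} if
  \[
    f^\ast : \prod_{b : B}P(b) \to \prod_{a : A}P(f(a)),
    \qquad g \mapsto g \circ f,
  \]
  is an embedding for all type families \(P\) over \(B\). We call it an
  \emph{epimorphism} if this holds for all constant families
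  \(P(b) \colonequiv X\).
\end{definition}

\begin{definition}[Extension of a homotopy]
  Let \(g,h : \prod_{b : B}P(b)\). An \emph{extension} of a homotopy
  \(K : g \circ f \sim h \circ f\) is a homotopy \(H : g \sim h\) together with
  identifications \(H(f(a)) = K(a)\) for all \(a : A\).
\end{definition}

\begin{lemma}\label{lem:extension}
  For any family \(P\) over \(B\), the map \(f^\ast\) is an embedding if and
  only if, for all \(g,h : \prod_{b : B}P(b)\), every homotopy
  \(g \circ f \sim h \circ f\) has an extension.
\end{lemma}
\begin{proof}
  Under function extensionality, \(\ap_{f^\ast}\) becomes the map
  \(H \mapsto H \circ f\), as path induction shows, and an extension of \(K\)
  amounts to a preimage of \(K\). So it is enough to show that a map \(e\) is an
  embedding if and only if each \(\ap_e : (x = y) \to (e(x) = e(y))\) has a
  section \(\sigma_{x,y}\). Equivalences have sections. Conversely, given the
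  sections, we have
  \[
    \sigma_{x,x}(\refl)^{-1} \cdot \sigma_{x,y}(\ap_e(p)) = p
    \qquad\text{for all } p : x = y
  \]
  by path induction. Thus \(\ap_e\) also has a retraction, and \ref{fact:equiv}
  applies.
\end{proof}

\section{Epimorphisms and acyclic maps}\label{sec:acyclic}

The other two conditions of the theorem involve one higher inductive type each.

\begin{definition}[Suspension and acyclicity]
  The \emph{suspension} \(\Sigma F\) of a type \(F\) has point constructors
  \(\north\) and \(\south\) and path constructors
  \(\merid_u : \north = \south\) for \(u : F\). We write
  \(F_b \colonequiv \sum_{a : A}(f(a) = b)\) for the fiber of \(f\) at \(b\),
  and call \(f\) \emph{acyclic} if \(\Sigma F_b\) is contractible for all
  \(b : B\).
\end{definition}

By path induction, a construction or proof for all \(b : B\) and \(u : F_b\)
need only be given for \(b \equiv f(a)\) and \(u \equiv (a,\refl)\), where
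\(a : A\).

\begin{definition}[Codiagonal]
  The pushout \(B +_A B\) has point constructors \(\inl(b)\) and \(\inr(b)\) for
  \(b : B\), and path constructors \(\glue(a) : \inl(f(a)) = \inr(f(a))\) for
  \(a : A\). The \emph{codiagonal} \(\nabla_f : B +_A B \to B\) is defined by
  recursion, with
  \[
    \nabla_f(\inl(b)) \equiv b, \qquad
    \nabla_f(\inr(b)) \equiv b, \qquad
    \ap_{\nabla_f}(\glue(a)) = \refl.
  \]
\end{definition}

\begin{theorem}[{Characterization of epimorphisms \cite[Thm.~2.9]{BdJR}}]%
  \label{thm:main}
  For every map \(f : A \to B\), these conditions are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{it:epi} \(f\) is an epimorphism;
  \item\label{it:dep} \(f\) is a dependent epimorphism;
  \item\label{it:acyclic} \(f\) is acyclic;
  \item\label{it:codiag} \(\nabla_f\) is an equivalence.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Throughout, we read \ref{it:epi} and \ref{it:dep} as in
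  Lemma~\ref{lem:extension}. Condition~\ref{it:epi} is a special case
  of~\ref{it:dep}.

  \smallskip
  \ref{it:epi}~\(\Rightarrow\)~\ref{it:acyclic}:
  Let \(T \colonequiv \sum_{b : B}\Sigma F_b\), and let
  \(\iota_b : \Sigma F_b \to T\) be the map \(x \mapsto (b,x)\). Consider the
  maps \(b \mapsto (b,\north)\) and \(b \mapsto (b,\south)\) from \(B\) to
  \(T\). The paths \(\ap_{\iota_{f(a)}}(\merid_{(a,\refl)})\) form a homotopy
  between their restrictions along \(f\). Let \(H\) be an extension of it. By
  path induction,
  \begin{equation}\label{eq:meridians}
    H(b) = \ap_{\iota_b}(\merid_u)
    \qquad\text{for all \(b : B\) and \(u : F_b\).}
  \end{equation}
  Fix \(b : B\). We construct paths \(q_x : (b,\north) = (b,x)\) by induction on
  \(x : \Sigma F_b\), taking \(\refl\) at \(\north\) and \(H(b)\) at \(\south\).
  By \ref{fact:transport}, transport along \(\merid_u\) sends \(\refl\) to
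  \(\ap_{\iota_b}(\merid_u)\), so the case of \(\merid_u\)
  is~\eqref{eq:meridians}. Finally, consider the family
  \[
    C(b',x') \colonequiv (\north =_{\Sigma F_{b'}} x')
  \]
  over \(T\). Transporting \(\refl : C(b,\north)\) along \(q_x\) gives
  \(\north = x\) for every \(x : \Sigma F_b\). Hence \(\Sigma F_b\) is
  contractible.

  \smallskip
  \ref{it:acyclic}~\(\Rightarrow\)~\ref{it:dep}:
  Let \(g,h : \prod_{b : B}P(b)\) and \(K : g \circ f \sim h \circ f\). Define
  \(K_b : F_b \to (g(b) = h(b))\) by path induction, with
  \(K_{f(a)}(a,\refl) \colonequiv K(a)\). Recursion gives maps
  \(\varphi_b : \Sigma F_b \to P(b)\) that send \(\north\), \(\south\) and
  \(\merid_u\) to \(g(b)\), \(h(b)\) and \(K_b(u)\). By \ref{fact:contr}, the
  type \(\north =_{\Sigma F_b} \south\) is contractible, say with center
  \(c_b\). Then \(H(b) \colonequiv \ap_{\varphi_b}(c_b)\) extends \(K\), because
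  \[
    H(f(a)) = \ap_{\varphi_{f(a)}}(\merid_{(a,\refl)}) = K(a).
  \]
  This proves the equivalence of the first three conditions.

  \smallskip
  \ref{it:epi}~\(\Rightarrow\)~\ref{it:codiag}:
  Extend \(\glue\) to a homotopy \(G : {\inl} \sim {\inr}\). Since
  \(\nabla_f(\inl(b)) \equiv b\), it suffices to show \(\inl(\nabla_f(z)) = z\)
  for all \(z : B +_A B\). We use induction, taking \(\refl\) at \(\inl(b)\) and
  \(G(b)\) at \(\inr(b)\). By \ref{fact:transport}, the case of \(\glue(a)\)
  requires
  \[
    \ap_{\inl}\bigl(\ap_{\nabla_f}(\glue(a))\bigr)^{-1}
    \cdot \refl \cdot \glue(a) = G(f(a)),
  \]
  and both sides equal \(\glue(a)\).

  \smallskip
  \ref{it:codiag}~\(\Rightarrow\)~\ref{it:epi}:
  By \ref{fact:equiv}, each map
  \(\ap_{\nabla_f} : (\inl(b) = \inr(b)) \to (b = b)\) is an equivalence. Let
  \(G(b)\) be the preimage of \(\refl\). Then \(G(f(a)) = \glue(a)\), as both
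  paths are sent to \(\refl\). Given \(g,h : B \to X\) and
  \(K : g \circ f \sim h \circ f\), recursion gives
  \(\varphi : B +_A B \to X\) that sends \(\inl(b)\), \(\inr(b)\) and
  \(\glue(a)\) to \(g(b)\), \(h(b)\) and \(K(a)\). Then
  \(H(b) \colonequiv \ap_\varphi(G(b))\) extends \(K\), because
  \(H(f(a)) = \ap_\varphi(\glue(a)) = K(a)\).
\end{proof}

\begin{remark}
  In a general total space, a path \((b,x) = (b,y)\) does not yield \(x = y\),
  since it may lie over a nontrivial loop at \(b\). It does so in the proof of
  \ref{it:epi}~\(\Rightarrow\)~\ref{it:acyclic} because one endpoint lies on a
  section, which is what allows us to define \(C\). We therefore never need to
  know over which loop \(q_x\) lies.
\end{remark}

\begin{remark}
  As in~\cite{BdJR}, it follows that the notion of epimorphism does not depend
  on a universe. Indeed, to obtain \ref{it:acyclic} we applied \ref{it:epi} only
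  to the type \(T\), which lies in any universe that contains \(A\) and \(B\).
  The proof of \ref{it:dep} then works for families in every universe.
\end{remark}

\subsection{Dependent epimorphisms without higher inductive types}

Conditions \ref{it:epi} and \ref{it:dep} make sense without higher inductive
types, but both the proof above and the one in~\cite{BdJR} use them to get from
the first to the second. The same transport argument avoids this.

\begin{proposition}\label{prop:no-hits}
  In Martin-L\"of type theory with function extensionality, every epimorphism is
  a dependent epimorphism.
\end{proposition}
\begin{proof}
  Let \(f\) be an epimorphism, let \(g,h : \prod_{b : B}P(b)\), and let
  \(K : g \circ f \sim h \circ f\). Write \(\iota_b(y) \colonequiv (b,y)\) for
  \(y : P(b)\). For a path \(q : (b,g(b)) = (b,y)\) in \(\sum_{b : B}P(b)\), let
  \(r(q) : g(b) = y\) be the transport of \(\refl\) along \(q\) in the family
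  \((b',y') \mapsto (g(b') = y')\). By path induction,
  \(r(\ap_{\iota_b}(p)) = p\) for all \(y : P(b)\) and \(p : g(b) = y\).

  By Lemma~\ref{lem:extension}, the homotopy
  \(a \mapsto \ap_{\iota_{f(a)}}(K(a))\) extends to a homotopy \(H\) between the
  nondependent maps \(b \mapsto (b,g(b))\) and \(b \mapsto (b,h(b))\). Then
  \[
    r(H(f(a))) = r\bigl(\ap_{\iota_{f(a)}}(K(a))\bigr) = K(a),
  \]
  so \(b \mapsto r(H(b))\) extends \(K\). By Lemma~\ref{lem:extension} again,
  \(f\) is a dependent epimorphism.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} follows one pattern twice. The path
constructors of a higher inductive type provide a homotopy defined on \(A\). If
this homotopy extends to \(B\), then induction collapses the type. If the type
collapses, then recursion provides extensions of all other homotopies.

The saving comes from asking only when the two types collapse. The description
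of the fibers of \(\nabla_f\) in \cite[Lem.~2.8]{BdJR} holds for every map and
is of independent interest, and we do not recover it. Nor have we treated the
relativization to \(k\)-types in~\cite[Sec.~3]{BdJR}. Finally, the proofs given
here have not been checked in a proof assistant, and it would be natural to add
them to the existing development in~\cite{agda-unimath}.

\end{document}
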